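\documentclass[12pt,oneside,openany]{amsbook}
\usepackage{amssymb,amsfonts}

\renewcommand{\thechapter}{\arabic{chapter}}
\renewcommand{\thesection}{\arabic{chapter}.\arabic{section}}
\renewcommand{\thesubsection}{\arabic{chapter}.\arabic{section}.\arabic{subsection}}
\numberwithin{equation}{chapter}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lm}{Lemma}[chapter]

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\h{\mathfrak{h}}
\def\vac{\Omega_f}
\def\la{\langle}
\def\ra{\rangle}
\def\dG{d\Gamma}
\def\prf{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\bf\Large CONVEXITY OF THE MASS SHELL\\[1mm]
AND DRESSED 1-PARTICLE STATES\\[1mm]
IN NON-RELATIVISTIC QED:\\[2mm]
A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.} We give a short, self-contained proof of the main theorems of T.~Chen's thesis \cite{ch1} on a spinless charge coupled to the quantized radiation field. Let $H(p,\sigma)$ be the hamiltonian at total momentum $p$ and infrared regularization $\sigma$, and let $E(p,\sigma)$ be the bottom of its spectrum. For any $p_c<1$, all sufficiently small couplings $g$, and $|p|\le p_c$, we show:

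\medskip
\noindent(1) If $\sigma>0$, then $E(p,\sigma)$ is a simple eigenvalue.

\medskip
\noindent(2) For all $\sigma\ge0$, $E$ is $C^2$ in $p$, and $E-\frac{|p|^2}{2}$ is concave and of size $O(g^2)$ in $C^2$, uniformly in $\sigma$.

\medskip
\noindent(3) If $p\neq0$, the vacuum overlap of the ground state vanishes like a power of $\sigma$, and $H(p,0)$ has no ground state.

\medskip
The proof is an induction on dyadic photon shells, and its only hypotheses are a spectral gap and the convexity of the energy. Convexity yields an operator inequality for the velocity of the charge, and this inequality reproduces convexity at the next scale.

\tableofcontents

\chapter{INTRODUCTION}

A charge moving through the quantized radiation field carries a cloud of photons. At fixed total momentum $p$, the dressed charge should be the ground state of a fibre hamiltonian $H(p,\sigma)$, where $\sigma\geq 0$ regularizes the interaction with soft photons. Since photons are massless, the ground state energy $E(p,\sigma)$ is not isolated in the spectrum, and ordinary perturbation theory does not apply.

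\section{Physical motivation and main results}

Chen's thesis \cite{ch1} treats three questions at small coupling.

\medskip
(1) Is $E(p,\sigma)$ an eigenvalue?

(2) What becomes of the eigenvector as $\sigma\to0$?

(3) Is $E$ twice differentiable in $p$, with bounds uniform in $\sigma$? In other words, does the renormalized mass stay finite?
\medskip

The answers are Theorems 3.1 and 3.2 of \cite{ch1}. We prove both in full, and in a somewhat sharper form, stated in Chapter~\ref{ch:main}. No result on the model is taken from the literature. We use only standard facts about Fock space, the min-max principle, and the perturbation theory of an isolated simple eigenvalue.

\section{Induction on the infrared scale}

\subsection{The main problem}
If photons of energy below $r$ are removed, the ground state $\psi$ lies below a gap of order $r$. For a unit vector $e$ one then has
\begin{equation}\label{intro1}
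1-\partial_e^2E=2\,\la w\psi,(H-E)^{-1}w\psi\ra ,
\end{equation}
where $w$ is the velocity in the direction $e$ minus its mean. The gap alone bounds this only by $O(1/r)$. Earlier proofs follow the right side of \eqref{intro1}, or its renormalization group counterpart, from scale to scale. This accounts for much of their length.

\subsection{New techniques}
We never compare such matrix elements at different scales. Two observations make it enough to compare energies.

\medskip
(I) If $E$ is convex, the trivial inequality $H(p+\theta e)\ge E(p+\theta e)$ with $\theta\sim\sqrt r$ gives
\[
\pm w\le C\,r^{-1/2}\,(H-E+r).
\]
Thus the velocity fluctuates by only $O(\sqrt r)$ on {\em all} states of energy $O(r)$ above $E$. This determines the energy of the next photon shell up to $O(g^2r^2)$.

\medskip
(II) The same inequality gives $|\partial_e^3E|\le Cr^{-1/2}(1-\partial_e^2E)$. Hence $\partial_e^2E$ can be read off from second differences of $E$ with step $r^{3/4}$, and for these the accuracy in (I) suffices.

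\section{Related results}

The proof in \cite{ch1} uses the operator-theoretic renormalization group. That approach was developed further by Bach, Chen, Fr\"ohlich and Sigal \cite{bcfs}, and by Chen \cite{ch2}, who includes spin.

The closest earlier work, and the simplest proof of the regularity statement known to us, is that of Fr\"ohlich and Pizzo \cite{fp}, for $|p|<\frac13$. It starts from the ground states constructed by Chen, Fr\"ohlich and Pizzo \cite{cfp} through Pizzo's iterative perturbation theory \cite{pi}. It then runs a further induction on matrix elements of squared resolvents, and telescopes a contour integral for \eqref{intro1}. K\"onenberg and Matte \cite{km} treat the semi-relativistic model by the iterative method.

We borrow three things from \cite{pi,cfp,fp}: the decomposition into shells, the propagation of a gap, and the dressing by a Weyl operator that depends on $\nabla E$. The dressing goes back to Bloch and Nordsieck \cite{bn} and Fr\"ohlich \cite{fr}; for the present model see Chen and Fr\"ohlich \cite{cf}. Observations (I) and (II) replace the contour integrals, the Neumann series and the resolvent estimates.

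Two precursors of (I) should be mentioned. Hasler and Siebert \cite{hs2} use the concavity of $E-\frac{|p|^2}{2}$ to bound \eqref{intro1} for almost every $p$, at any coupling. Futakuchi \cite{fu} compares shifted fibres by applying $E(p)\ge E(0)$ along a family of momenta. In (II), the inequality has the form of the self-concordance condition of convex optimization, and the passage to second differences is Landau's interpolation argument.

Without restriction on the coupling, Hasler and Herbst \cite{hh} show that there is no ground state where $\nabla E$ exists and is nonzero, and Hasler and Siebert \cite{hs1} show that there is one at $p=0$. For the Nelson model, Abdesselam and Hasler \cite{ah} prove analyticity of $E$ at small coupling.

\chapter{THE MODEL HAMILTONIAN}

\section{The photon field}

The one-photon space is $\h=\{f\in L^2(\R^3;\mathbb C^3):k\cdot f(k)=0\}$. Let $\F$ be the bosonic Fock space over $\h$, with vacuum $\vac$ and $[a(F),a^*(f)]=\la F,f\ra$. We write
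\[
\phi(F)=a(F)+a^*(F),\qquad H_f=\dG(|k|),\qquad P_f=\dG(k),
\]
and $H_f^{<r}=\dG(|k|\mathbf 1_{|k|<r})$. If $F$ vanishes for $|k|\ge r$, the standard bounds on $a(F)$ and $a^*(F)$ give
\begin{equation}\label{std}
\|\phi(F)\chi\|\le 2\,\big\||k|^{-1/2}F\big\|\,\big\|(H_f^{<r})^{1/2}\chi\big\|+\|F\|\,\|\chi\| .
\end{equation}

All forms below are defined on $\Q=D(H_f^{1/2})\cap D(|P_f|)$. We write $T(\chi,\chi')$ for the form of $T$ and put $T[\chi]=T(\chi,\chi)$. Operator inequalities are meant as forms. For triples of operators or functions, norms and scalar products include the sum over the three components.

Let $f\in\h$ be real, with compact support in $\R^3\setminus\{0\}$. The Weyl operator $W(f)=e^{a^*(f)-a(f)}$ maps $\Q$ onto itself, and $\la\vac,W(f)\vac\ra=e^{-\|f\|^2/2}$. For real $F$, and for $\omega=|k|$ or $\omega=k_j$,
\begin{equation}\label{weyl}
\begin{aligned}
W(f)^*\phi(F)W(f)&=\phi(F)+2\la F,f\ra,\\
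W(f)^*\dG(\omega)W(f)&=\dG(\omega)+\phi(\omega f)+\la f,\omega f\ra .
\end{aligned}
\end{equation}

\section{The spinless charged particle}

The ultraviolet cutoff $\kappa$ is a bounded real function that equals $1$ on $[0,1]$ and vanishes on $[3,\infty)$. As in \cite{ch1}, we put
\[
\kappa_\sigma(t)=\kappa(t)\min\{1,t/\sigma\}\quad(0<\sigma\le1),\qquad\kappa_0=\kappa .
\]
With $\hat k=k/|k|$, define the form factors $G=(G_1,G_2,G_3)\in\h^3$ by
\[
(u\cdot G)(k)=g\,\kappa_\sigma(|k|)\,|k|^{-1/2}\big(u-(u\cdot\hat k)\hat k\big),\qquad u\in\R^3 .
\]
Then $\phi(G)$ is $g$ times the vector potential in the Coulomb gauge, numerical factors being absorbed in $g$. The velocity and the fibre hamiltonian are
\[
v(p)=p-P_f-\phi(G),\qquad H(p,\sigma)=\tfrac12v(p)^2+H_f .
\]
By \eqref{std}, the form $\frac12\|v(p)\chi\|^2+H_f[\chi]$ is closed on $\Q$. The associated nonnegative operator is the hamiltonian $H_p(\sigma)$ of \cite{ch1}. We set $E(p,\sigma)=\inf\operatorname{spec}H(p,\sigma)$.

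Rotations act on $\h$ by $f\mapsto Rf(R^{-1}\cdot)$, and their second quantizations carry $H(p,\sigma)$ to $H(Rp,\sigma)$. Hence $E$ depends on $p$ only through $|p|$.

\chapter{STATEMENT AND DISCUSSION OF THE MAIN THEOREMS}\label{ch:main}

Fix any $p_c\in(0,1)$. Throughout, $g_0$, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $p_c$ and $\sup|\kappa|$. The values of $c$ and $C$ may change from line to line. We assume $0<g\le g_0$, and decrease $g_0$ finitely many times. For $|u|<1$ let
\[
J(u)=\int_{S^2}\frac{|u|^2-(u\cdot\hat k)^2}{(1-u\cdot\hat k)^2}\,d\hat k,\qquad L_\sigma=\int_0^\infty\kappa_\sigma(t)^2\,\frac{dt}{t}.
\]

\begin{thm}\label{thm1}
Let $|p|\le p_c$. For $0<\sigma\le1$, $E(p,\sigma)$ is a simple eigenvalue of $H(p,\sigma)$. Its eigenvector can be normalized by $\la\vac,\Omega(p,\sigma)\ra=1$, and then
\begin{equation}\label{norm1}
c\,e^{c\,g^2|p|^2|\log\sigma|}\le\|\Omega(p,\sigma)\|^2\le C\,e^{C\,g^2|p|^2|\log\sigma|}.
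\end{equation}
More precisely,
\begin{equation}\label{norm2}
\|\Omega(p,\sigma)\|^2=(1+O(g))\,\exp\big[g^2J(\nabla E(p,\sigma))\,L_\sigma\big].
\end{equation}
The operator $H(p,0)$ has a ground state if and only if $p=0$, and in that case the ground state is unique up to a factor.
\end{thm}

\begin{thm}\label{thm2}
For every $0\le\sigma\le1$, the function $E(\cdot,\sigma)$ is of class $C^2$ on the ball $|p|\le p_c$. On this ball,
\[
\Big|\partial_{|p|}^\beta\Big(E(p,\sigma)-\frac{|p|^2}{2}\Big)\Big|\le Cg^2,\qquad\beta=0,1,2,
\]
and $1-Cg^2\le\partial_e^2E(p,\sigma)\le1$ for every unit vector $e$. In particular, the renormalized mass is at least the bare mass. Moreover, $\|E(\cdot,\sigma)-E(\cdot,0)\|_{C^2}\le Cg^2\sigma^{1/4}$.
\end{thm}

\section{Comparison with the original statements}

In \cite{ch1}, the theorems are stated for some $p_c\ge\frac1{20}$, and the error obtained in the second one is $O(g^{1/6})$. Here $p_c$ may be any number below the Cherenkov threshold $1$, the error is $O(g^2)$, and \eqref{norm2} identifies the exponent in \eqref{norm1}. Like the original theorems, ours concern a particle without spin and make no assertion about the type of the spectrum above $E$.

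\section{The proof idea}

We switch on the interaction one dyadic shell at a time. Chapter~\ref{ch:apriori} contains rough bounds that need no induction. In Chapter~\ref{ch:step} we show, using (I) and (II), that a shell at scale $r$ changes the Hessian of the energy by a summable amount. Up to $O(g\sqrt r)$, it changes the ground state only by a Weyl operator. Chapter~\ref{ch:flow} sums these two estimates. The first gives Theorem~\ref{thm2}, and the second gives Theorem~\ref{thm1}.

\chapter{ELEMENTARY PROPERTIES OF THE CUTOFF HAMILTONIANS}\label{ch:apriori}

\section{The scales}

Fix $\sigma\in[0,1]$ and drop it from the notation. For $n\ge0$ let
\[
r_n=2^{2-n},\qquad\gamma=\frac{1-p_c}{5},\qquad U_n=\{|p|\le p_c+\gamma\sqrt{r_n}\}.
\]
The largest of these balls, $U_0$, has radius $1-3\gamma$.

Define $v_n(p)$ and $H_n(p)$ by replacing $G$ with $G^n=\mathbf 1_{|k|\ge r_n}G$. Let $\F_n\subset\F$ be the subspace without photons in $|k|<r_n$. These subspaces increase, their union is dense, and $\F_m$ reduces $H_n(p)$ for $m\ge n$. Put
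\[
E_n(p)=\inf\operatorname{spec}H_n(p)|_{\F_n},\qquad K_n(p)=H_n(p)-E_n(p).
\]
Each $E_n$ is rotation invariant. We also write $G^\infty=G$, $H_\infty=H$ and $E_\infty=E$.

\section{Relative bounds}

\begin{lm}\label{lm:soft}
For $p\in U_0$ we have $\sqrt{2E_n(p)}\le1-2\gamma$, and
\[
K_n(p)\ge2\gamma\,H_f^{<r_n}\quad\text{on }\F .
\]
In particular, $E_n(p)$ is also the bottom of the spectrum of $H_n(p)$ on $\F$.
\end{lm}

\prf The vacuum, as a trial state, gives $\sqrt{2E_n(p)}\le|p|+Cg\le1-2\gamma$. For a unit vector $\chi\in\Q$, the number $\sqrt{2H_n(p)[\chi]}$ is the norm of $(v_n(p)\chi,\sqrt{2H_f}\,\chi)$, so it is $1$-Lipschitz in $p$. Hence $\sqrt{2E_n}$ is $1$-Lipschitz on $\R^3$, and
\[
E_n(p-q)\ge\tfrac12\big(\sqrt{2E_n(p)}-|q|\big)_+^2\ge E_n(p)-(1-2\gamma)|q|,\qquad q\in\R^3 .
\]
Now factor $\F$ into $\F_n$ and the Fock space of the modes $|k|<r_n$. At given momenta $k_1,\dots,k_l$ in the second factor, $H_n(p)$ acts on $\F_n$ as $H_n(p-\sum k_i)+\sum|k_i|$. This is at least $E_n(p)+2\gamma\sum|k_i|$. \qed

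\medskip
For $p\in U_0$ we may therefore define the norm
\[
\|\chi\|_n^2=K_n[\chi]+r_n\|\chi\|^2,\qquad\chi\in\Q .
\]

\begin{lm}\label{lm:rough}
Let $p\in U_0$. Let $B=\phi(F)+b$, where $F\in\h^3$ and $b\in\R^3$ satisfy $|F(k)|\le Mg|k|^{-1/2}\mathbf 1_{|k|<r_n}$ and $|b|\le Mgr_n$. Then
\begin{equation}\label{vB}
\|v_n\chi\|\le Cr_n^{-1/2}\|\chi\|_n,\qquad\|B\chi\|\le CMg\,r_n^{1/2}\|\chi\|_n .
\end{equation}
Furthermore, for $n\le m\le\infty$,
\begin{equation}\label{rough}
\big|H_m[\chi]-H_n[\chi]\big|\le Cg\,\|\chi\|_n^2,\qquad|E_m-E_n|\le Cg\,r_n .
\end{equation}
\end{lm}

\prf We have $\|v_n\chi\|^2\le2H_n[\chi]\le2K_n[\chi]+\|\chi\|^2$, which gives the first bound. The second follows from \eqref{std} and Lemma~\ref{lm:soft}, because $\||k|^{-1/2}F\|\le CMg\sqrt{r_n}$ and $\|F\|\le CMgr_n$. With $B=\phi(G^m-G^n)$,
\[
H_m[\chi]-H_n[\chi]=-\operatorname{Re}\la v_n\chi,B\chi\ra+\tfrac12\|B\chi\|^2 ,
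\]
so \eqref{vB} gives the first part of \eqref{rough}. Thus $H_m-E_n$ lies between $(1-Cg)K_n-Cgr_n$ and $(1+Cg)K_n+Cgr_n$. Taking infima gives the second part. \qed

\section{Derivatives of the energy}

We say that $H_n(p)$ is {\bf gapped} if $E_n(p)$ is a simple eigenvalue of $H_n(p)|_{\F_n}$ and the rest of the spectrum of this restriction lies in $[E_n(p)+\gamma r_n,\infty)$. We then write $\psi_n=\psi_n(p)\in\F_n$ for a normalized eigenvector.

For $q\in\R^3$,
\begin{equation}\label{shift}
H_n(p+q)=H_n(p)+q\cdot v_n(p)+\tfrac12|q|^2 ,
\end{equation}
and $v_n(p)$ is bounded relative to $H_n(p)$. So if $H_n(p)$ is gapped, analytic perturbation theory \cite[Section XII.2]{rs} shows that $E_n$ is smooth near $p$, with derivatives given by the Rayleigh--Schr\"odinger coefficients. The first one is
\begin{equation}\label{rs1}
u_n:=\nabla E_n=\la\psi_n,v_n\psi_n\ra .
\end{equation}
For $p\in U_0$ this gives $|u_n|\le\sqrt{2E_n}\le1-2\gamma$. Given a unit vector $e$, let $\xi=K_n^{-1}\,e\cdot(v_n-u_n)\psi_n$, the inverse being taken on $\F_n\ominus\mathbb C\psi_n$. The second and third coefficients give
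\begin{equation}\label{rs2}
\mu_n(p,e):=1-\partial_e^2E_n=2K_n[\xi]\ge0,\qquad\partial_e^3E_n=6\,\la\xi,e\cdot(v_n-u_n)\xi\ra .
\end{equation}

\chapter{ANALYSIS OF THE INDUCTION STEP}\label{ch:step}

\section{The induction hypothesis}

In this chapter $n$ is fixed, $r=r_n$, and we assume:

\medskip
\noindent$(\mathrm H_n)$\quad $H_n(p)$ is gapped for all $p\in U_n$, and $E_n$ is convex on $U_n$.
\medskip

Together with \eqref{rs2}, this gives $0\le\nabla^2E_n\le1$, so $u_n$ is $1$-Lipschitz on $U_n$. Put
\[
\theta=\tfrac18\gamma\sqrt r,\qquad U_n'=\{|p|\le p_c+\tfrac78\gamma\sqrt r\}.
\]
A step of length at most $\theta$ from $U_{n+1}$ ends in $U_n'$, and one from $U_n'$ ends in $U_n$.

Let $S=G^{n+1}-G^n$ be the form factor of the new shell $r/2\le|k|<r$. Define
\[
f_n=\frac{u_n\cdot S}{|k|-u_n\cdot k}\in\h,\qquad\Sigma(u)=\int\frac{|u\cdot S(k)|^2}{|k|-u\cdot k}\,d^3k .
\]
On the ball $|u|\le1-2\gamma$, the denominator is at least $2\gamma|k|$. Therefore
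\begin{equation}\label{fSigma}
|f_n(k)|\le Cg|k|^{-3/2},\qquad|\Sigma(u)|+|\nabla\Sigma(u)|\le Cg^2r .
\end{equation}

\section{The main theorem}

\begin{thm}\label{thm:step}
Assume $(\mathrm H_n)$. For $p\in U_n'$, the operator $H_{n+1}(p)$ is gapped, and with a suitable phase of $\psi_{n+1}$,
\begin{align}
|E_{n+1}-E_n+\Sigma(u_n)|&\le Cg^2r^2,\label{stepE}\\
\|\psi_{n+1}-W(f_n)\psi_n\|&\le Cg\sqrt r .\label{steppsi}
\end{align}
For $p\in U_{n+1}$ and all unit vectors $e$,
\begin{equation}\label{stepmu}
|\mu_{n+1}(p,e)-\mu_n(p,e)|\le Cr^{1/4}\big(\mu_n(p,e)+g^2\big).
\end{equation}
Neither $C$ nor $g_0$ depends on $n$ or $\sigma$.
\end{thm}

The proof occupies the next three sections.

\section{The key lemma}

\begin{lm}\label{lm:key}
Let $p\in U_n'$, $m\in\{n,n+1\}$ and $|e|=1$. Then
\begin{equation}\label{key}
\pm\,e\cdot(v_m-u_n)\le Cr^{-1/2}(K_m+r_m).
\end{equation}
\end{lm}

\prf We use in turn \eqref{shift}, Lemma~\ref{lm:soft}, \eqref{rough} and the convexity of $E_n$:
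\begin{align*}
K_m(p)+\theta\,e\cdot v_m(p)+\tfrac12\theta^2&=H_m(p+\theta e)-E_m(p)\\
&\ge E_m(p+\theta e)-E_m(p)\\
&\ge E_n(p+\theta e)-E_n(p)-Cgr\\
&\ge\theta\,e\cdot u_n(p)-Cgr .
\end{align*}
Divide by $\theta=\frac18\gamma\sqrt r$. For the other sign, replace $e$ by $-e$. \qed

\section{Correction of the ground state and its energy}

Fix $p\in U_n'$. We abbreviate $K=K_n$, $\psi=\psi_n$, $u=u_n$, $f=f_n$, $W=W(f)$ and $w=v_n-u$, and we work on $\F_{n+1}$.

On $\F_n\ominus\mathbb C\psi$ we have $K\ge\gamma r$ by hypothesis. On $\F_{n+1}\ominus\F_n$ we have $K\ge2\gamma r_{n+1}=\gamma r$ by Lemma~\ref{lm:soft}. Hence
\begin{equation}\label{gap}
K\ge\gamma r\quad\text{on }\F_{n+1}\ominus\mathbb C\psi .
\end{equation}

\subsection{The dressed hamiltonian}
By \eqref{weyl}, $W^*v_{n+1}W=v_n-B$, where
\[
B=\phi(F)+b,\qquad F=S+kf,\qquad b=\la2S+kf,f\ra .
\]
The definition of $f$ gives $u\cdot F=|k|f$ and $u\cdot b=\Sigma(u)+\la f,|k|f\ra$. So \eqref{weyl} also gives $W^*H_fW=H_f+u\cdot B-\Sigma(u)$. Adding the kinetic and field energies, we obtain
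\begin{equation}\label{dressed}
W^*H_{n+1}W=E_n-\Sigma(u)+K+V,
\end{equation}
where
\[
V(\chi,\chi')=-\tfrac12\la w\chi,B\chi'\ra-\tfrac12\la B\chi,w\chi'\ra+\tfrac12\la B\chi,B\chi'\ra .
\]

\begin{lm}\label{lm:V}
For $\chi\in\Q$,
\[
|V[\chi]|\le Cg\|\chi\|_n^2,\qquad0\le V[\psi]\le Cg^2r^2,\qquad|V(\chi,\psi)|\le Cgr\|\chi\|_n .
\]
\end{lm}

\prf The function $F$ is supported in the shell, and \eqref{fSigma} gives $|F(k)|\le Cg|k|^{-1/2}$ and $|b|\le Cg^2r$. Hence \eqref{vB} applies. Since $|u|\le1$, its first inequality holds for $w$ as well. This proves the first bound.

The vectors $\psi$ and $w_j\psi$ lie in $\F_n$, so they have no photons in the shell. Thus
\[
B_j\psi=a^*(F_j)\psi+b_j\psi\in\Q,\qquad\|B_j\psi\|^2=\|F_j\|^2+b_j^2\le Cg^2r^2 .
\]
Also $\la w_j\psi,B_j\psi\ra=b_j\la w_j\psi,\psi\ra=0$ by \eqref{rs1}. So $V[\psi]=\frac12\|B\psi\|^2$, which proves the second bound.

A shell photon of momentum $k$ adds $|k|$ to the field energy and shifts $p$ to $p-k$. By \eqref{shift}, \eqref{rs1} and $K\psi=0$,
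\[
K[B_j\psi]=\int|F_j(k)|^2\big(|k|-u\cdot k+\tfrac12|k|^2\big)\,d^3k\le Cg^2r^3 .
\]
Hence $\|B_j\psi\|_n\le Cgr^{3/2}$. The same shift gives $B_jw_j\psi=w_jB_j\psi+a^*(k_jF_j)\psi$, so that
\[
V(\chi,\psi)=\sum_{j=1}^3\Big(-\la\chi,w_jB_j\psi\ra-\tfrac12\la\chi,a^*(k_jF_j)\psi\ra+\tfrac12\la B_j\chi,B_j\psi\ra\Big).
\]
The form $w_j$ is symmetric, so Lemma~\ref{lm:key} with $m=n$ implies
\[
|\la\chi,w_jB_j\psi\ra|\le Cr^{-1/2}\|\chi\|_n\|B_j\psi\|_n\le Cgr\|\chi\|_n .
\]
The second term is at most $Cgr^2\|\chi\|\le Cgr^{3/2}\|\chi\|_n$. The third is at most $Cg^2r^{3/2}\|\chi\|_n$ by \eqref{vB}. Since $r\le4$, the last bound follows. \qed

\subsection{Proof of the gap, \eqref{stepE} and \eqref{steppsi}}
Write a unit vector $\chi\in\Q\cap\F_{n+1}$ as $\chi=\alpha\psi+\eta$ with $\eta\perp\psi$. By \eqref{gap}, $\|\eta\|_n^2\le CK[\eta]=CK[\chi]$. Lemma~\ref{lm:V} therefore gives, for small $g$,
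\[
V[\chi]\ge-Cgr\|\eta\|_n-Cg\|\eta\|_n^2\ge-\tfrac14K[\chi]-Cg^2r^2 .
\]
Thus, on $\F_{n+1}$,
\begin{equation}\label{sandwich}
K+V\ge\tfrac34K-Cg^2r^2,\qquad(K+V)[\psi]\le Cg^2r^2 .
\end{equation}
Let $\lambda_1\le\lambda_2$ be the first two min-max values of $K+V$ on $\F_{n+1}$. By \eqref{sandwich} and \eqref{gap},
\[
|\lambda_1|\le Cg^2r^2,\qquad\lambda_2\ge\tfrac34\gamma r-Cg^2r^2\ge\lambda_1+\gamma r_{n+1}.
\]
In view of \eqref{dressed}, $H_{n+1}(p)$ is gapped and \eqref{stepE} holds.

Finally, let $\chi=\alpha\psi+\eta$ be the normalized ground state of $K+V$, with $\alpha\ge0$. Then \eqref{sandwich} and \eqref{gap} give $\frac34\gamma r\|\eta\|^2\le Cg^2r^2$. Hence $\|\chi-\psi\|\le\sqrt2\|\eta\|\le Cg\sqrt r$. This is \eqref{steppsi}, with $\psi_{n+1}=W\chi$. \qed

\section{Correction of the mass}

We now know that both $H_n$ and $H_{n+1}$ are gapped on $U_n'$.

\begin{lm}\label{lm:third}
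For $p\in U_n'$, $m\in\{n,n+1\}$ and $|e|=1$,
\[
|\partial_e^3E_m(p)|\le Cr^{-1/2}\mu_m(p,e).
\]
\end{lm}

\prf Taking the expectation of \eqref{key} in $\psi_m$ gives $|u_m-u_n|\le C\sqrt r$. So \eqref{key} remains true with $u_m$ in place of $u_n$. Apply it to the vector $\xi$ of \eqref{rs2} at scale $m$. Since $K_m[\xi]\ge\gamma r_m\|\xi\|^2$, we get
\[
|\partial_e^3E_m|\le Cr^{-1/2}\big(K_m[\xi]+r_m\|\xi\|^2\big)\le Cr^{-1/2}K_m[\xi]\le Cr^{-1/2}\mu_m .
\]
\qed

\subsection{Proof of \eqref{stepmu}}
Let $p\in U_{n+1}$ and $h=\theta\,(r/4)^{1/4}$. Then $h$ is a constant multiple of $r^{3/4}$, and $p+te\in U_n'$ for $|t|\le h$. For $m\in\{n,n+1\}$, write $\mu_m=\mu_m(p,e)$ and define
\begin{align*}
\bar\mu_m&=1-\frac{E_m(p+he)+E_m(p-he)-2E_m(p)}{h^2}\\
&=\int_{-h}^h\frac{h-|t|}{h^2}\,\mu_m(p+te,e)\,dt .
\end{align*}
By Lemma~\ref{lm:third}, the nonnegative function $y(t)=\mu_m(p+te,e)$ satisfies $|y'|\le Cr^{-1/2}y$. The weight in the integral has total mass $1$, so Gronwall's lemma gives
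\begin{equation}\label{harnack}
e^{-Cr^{1/4}}\mu_m\le\bar\mu_m\le e^{Cr^{1/4}}\mu_m .
\end{equation}

By \eqref{stepE}, $E_{n+1}-E_n$ equals $-\Sigma(u_n)$ up to $O(g^2r^2)$. By \eqref{fSigma} and the Lipschitz property of $u_n$, the function $\Sigma(u_n)$ varies by $O(g^2rh)$ along the segment. Hence
\begin{equation}\label{diff}
|\bar\mu_{n+1}-\bar\mu_n|\le Cg^2\,\frac{rh+r^2}{h^2}\le Cg^2r^{1/4}.
\end{equation}
In particular, $\bar\mu_{n+1}\le C(\mu_n+g^2)$. From \eqref{harnack} we then have
\[
|\mu_{n+1}-\bar\mu_{n+1}|+|\bar\mu_n-\mu_n|\le Cr^{1/4}(\bar\mu_{n+1}+\mu_n)\le Cr^{1/4}(\mu_n+g^2).
\]
Adding \eqref{diff} yields \eqref{stepmu}. This completes the proof of Theorem~\ref{thm:step}. \qed

\chapter{THE FLOW AND PROOF OF THE MAIN THEOREMS}\label{ch:flow}

\section{Solution of the recursion}

Since $G^0=0$, we have $H_0(p)\ge\frac12|p|^2+(1-|p|)H_f$. Therefore $(\mathrm H_0)$ holds, with $E_0=\frac12|p|^2$, $\psi_0=\vac$ and $\mu_0=0$.

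Suppose that $(\mathrm H_0),\dots,(\mathrm H_n)$ hold. By Theorem~\ref{thm:step}, $H_{n+1}$ is gapped on $U_{n+1}$. Iterating \eqref{stepmu} gives, on that ball,
\begin{equation}\label{mubound}
\mu_{n+1}+g^2\le g^2\prod_{j=0}^\infty\big(1+Cr_j^{1/4}\big)=:C_*g^2 .
\end{equation}
The constant $C_*$ does not depend on $n$, $g$ or $\sigma$. Choose $g_0$ so that $C_*g_0^2\le\frac12$. Then $E_{n+1}$ is convex on $U_{n+1}$. Hence $(\mathrm H_n)$ holds for all $n$.

\section{Proof of Theorem~\ref{thm2}}

Let $|p|\le p_c$. By \eqref{stepmu} and \eqref{mubound}, the Hessians of $E_{n+1}$ and $E_n$ differ by at most $Cg^2r_n^{1/4}$. The same is true of the gradients, since both vanish at $p=0$ by rotation invariance. The values differ by at most $Cg^2r_n$, by \eqref{stepE} and \eqref{fSigma}. Since $E_n\to E$ by \eqref{rough}, the function $E$ is $C^2$ on the ball, and
\begin{equation}\label{C2}
\|E-E_n\|_{C^2}\le Cg^2r_n^{1/4}.
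\end{equation}

For $n=0$, this is the asserted bound on $E-\frac12|p|^2$. Passing to the limit in $0\le\mu_n\le C_*g^2$ gives $1-C_*g^2\le\partial_e^2E\le1$.

Finally, $E_n$ is the same for the regularizations $\sigma$ and $0$ as long as $r_n\ge\sigma$. For $\sigma>0$, choose $n$ with $r_{n+1}<\sigma\le r_n$ and apply \eqref{C2} to both. This gives the last assertion. \qed

\section{Proof of Theorem~\ref{thm1}}

Fix $|p|\le p_c$ and $\sigma\in[0,1]$. Let
\[
N_n=\sum_{j<n}\|f_j\|^2,\qquad N=\lim_{n\to\infty}N_n\in[0,\infty].
\]
The functions $f_j$ have disjoint supports. So iterating \eqref{steppsi} gives
\[
\|\psi_n-W(f_m+\dots+f_{n-1})\psi_m\|\le Cg\sqrt{r_m},\qquad m<n .
\]
This Weyl operator acts only on the modes $|k|<r_m$, in which vectors of $\F_m$ are in the vacuum. Hence, for every unit vector $\chi\in\F_m$,
\begin{equation}\label{master}
\big|\la\chi,\psi_n\ra-e^{-(N_n-N_m)/2}\la\chi,\psi_m\ra\big|\le Cg\sqrt{r_m}.
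\end{equation}

\medskip
(I) {\em Every normalized ground state $\varphi$ of $H$ satisfies $\liminf_n|\la\psi_n,\varphi\ra|>0$.}

By \eqref{rough}, $(1-Cg)K_n[\varphi]\le E-E_n+Cgr_n\le Cgr_n$. Let $\Pi_n$ be the projection onto $\F_n$. Since $K_n\ge0$ is reduced by $\F_n$ and $H_n$ is gapped,
\[
\gamma r_n\big(\|\Pi_n\varphi\|^2-|\la\psi_n,\varphi\ra|^2\big)\le K_n[\varphi]\le Cgr_n .
\]
As $\Pi_n\to1$ strongly, $\liminf_n|\la\psi_n,\varphi\ra|^2\ge1-Cg>0$.

\medskip
(II) {\em If $N=\infty$, there is no ground state.}

Let $\chi\in\F_l$ be a unit vector. For every $m\ge l$, \eqref{master} gives $\limsup_n|\la\chi,\psi_n\ra|\le Cg\sqrt{r_m}$. Letting $m\to\infty$ and using the density of $\bigcup_l\F_l$, we see that $\psi_n\to0$ weakly. By (I), no ground state exists.

\medskip
(III) {\em If $N<\infty$, then $E$ is a simple eigenvalue.}

With $\chi=\psi_m$, \eqref{master} shows that $\la\psi_m,\psi_n\ra\to1$ as $m,n\to\infty$. So $\psi_n$ converges to a unit vector $\psi$. By \eqref{rough}, $0\le H[\psi_n]-E\le Cgr_n$, that is, $(H-E)^{1/2}\psi_n\to0$. Since $(H-E)^{1/2}$ is closed, $\psi$ is a ground state. By (I), no ground state is orthogonal to $\psi$.

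\medskip
(IV) {\em If $N<\infty$, then $\la\vac,\psi\ra=(1+O(g))\,e^{-N/2}$.}

Put $z_n=e^{N_n/2}\la\vac,\psi_n\ra$, so that $z_0=1$. By \eqref{fSigma}, $\|f_j\|^2\le Cg^2\le\frac12\log2$, and hence $e^{N_{n+1}/2}\le Cr_n^{-1/4}$. Applying \eqref{master} to $\chi=\vac$ and the scales $n$, $n+1$ gives
\[
|z_{n+1}-z_n|\le Cg\sqrt{r_n}\;e^{N_{n+1}/2}\le Cgr_n^{1/4}.
\]
Summing over $n$ proves the claim. Thus $\Omega(p,\sigma)=\psi/\la\vac,\psi\ra$ is well defined, and $\|\Omega(p,\sigma)\|^2=(1+O(g))\,e^N$.

\medskip
(V) {\em Computation of $N$.}

In polar coordinates,
\[
\|f_n\|^2=g^2J(u_n)\int_{r_{n+1}}^{r_n}\kappa_\sigma(t)^2\,\frac{dt}{t}.
\]
On the ball $|u|\le1-2\gamma$, the function $J$ is Lipschitz and $c|u|^2\le J(u)\le C|u|^2$. By \eqref{C2}, $|u_n-\nabla E|\le Cg^2r_n^{1/4}$. Summing over $n$,
\[
N=g^2J(\nabla E)\,L_\sigma+O(g^4),
\]
with the convention $0\cdot\infty=0$. Since $\nabla E(0)=0$ and $\frac12\le\nabla^2E\le1$, we have $\frac12|p|\le|\nabla E|\le|p|$. Therefore $c|p|^2\le J(\nabla E)\le C|p|^2$.

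If $\sigma>0$, then $L_\sigma=|\log\sigma|+O(1)$, so $N<\infty$. In this case (III) and (IV) give the simple eigenvalue, \eqref{norm2} and \eqref{norm1}. If $\sigma=0$, then $L_0=\infty$, so $N<\infty$ exactly when $p=0$. In this case (II) and (III) give the last assertion of the theorem. \qed

\begin{thebibliography}{99}

\bibitem{ah} A. Abdesselam, D. Hasler, {\em Analyticity of the ground state energy for massless Nelson models}, arXiv:1008.4628.

\bibitem{bcfs} V. Bach, T. Chen, J. Fr\"ohlich, I. M. Sigal, {\em The renormalized electron mass in non-relativistic quantum electrodynamics}, J. Funct. Anal. 243 (2007), 426--535.

\bibitem{bn} F. Bloch, A. Nordsieck, {\em Note on the radiation field of the electron}, Phys. Rev. 52 (1937), 54--59.

\bibitem{ch1} T. Chen, {\em Operator-theoretic infrared renormalization and construction of dressed 1-particle states in non-relativistic QED}, ETH Diss. 14203 (2001), arXiv:math-ph/0108021.

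\bibitem{ch2} T. Chen, {\em Infrared renormalization in non-relativistic QED and scaling criticality}, arXiv:math-ph/0601010.

\bibitem{cf} T. Chen, J. Fr\"ohlich, {\em Coherent infrared representations in non-relativistic QED}, arXiv:math-ph/0601009.

\bibitem{cfp} T. Chen, J. Fr\"ohlich, A. Pizzo, {\em Infraparticle scattering states in non-relativistic QED: II. Mass shell properties}, J. Math. Phys. 50 (2009), 012103.

\bibitem{fr} J. Fr\"ohlich, {\em On the infrared problem in a model of scalar electrons and massless, scalar bosons}, Ann. Inst. H. Poincar\'e A 19 (1973), 1--103.

\bibitem{fp} J. Fr\"ohlich, A. Pizzo, {\em Renormalized electron mass in nonrelativistic QED}, arXiv:0908.1858.

\bibitem{fu} S. Futakuchi, {\em The effective mass of the Pauli--Fierz electron: a cutoff-independent lower bound and the breakdown of mass renormalization}, arXiv:2610.34125.

\bibitem{hh} D. Hasler, I. Herbst, {\em Absence of ground states for a class of translation invariant models of non-relativistic QED}, arXiv:math-ph/0702096.

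\bibitem{hs1} D. Hasler, O. Siebert, {\em Ground states for translationally invariant Pauli--Fierz models at zero momentum}, arXiv:2007.01250.

\bibitem{hs2} D. Hasler, O. Siebert, {\em Ground states for infrared renormalized translation-invariant non-relativistic QED}, arXiv:2207.09559.

\bibitem{km} M. K\"onenberg, O. Matte, {\em The mass shell in the semi-relativistic Pauli--Fierz model}, arXiv:1204.5123.

\bibitem{pi} A. Pizzo, {\em One-particle (improper) states in Nelson's massless model}, Ann. Henri Poincar\'e 4 (2003), 439--486.

\bibitem{rs} M. Reed, B. Simon, {\em Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\end{thebibliography}

\end{document}
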